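\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amssymb,amsmath,mathrsfs}
\usepackage[T1]{fontenc}

\newcommand{\rr}[1]{\mathbf R^{#1}}
\newcommand{\cc}[1]{\mathbf C^{#1}}
\newcommand{\nn}[1]{\mathbf N^{#1}}
\newcommand{\nm}[2]{\Vert #1\Vert _{#2}}
\newcommand{\scal}[2]{\langle #1,#2\rangle}
\newcommand{\eabs}[1]{\langle #1\rangle}
\newcommand{\cdo}{\,\cdot\,}
\newcommand{\maclH}{\mathcal H}
\newcommand{\maclS}{\mathcal S}
\newcommand{\mascS}{\mathscr S}
\newcommand{\bsySig}{\boldsymbol\Sigma}
\newcommand{\bsycalS}{\boldsymbol{\mathcal S}}
\newcommand{\Barg}{\mathfrak V_d}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\title[Bargmann images of function and distribution spaces]
{Bargmann images of Pilipovi{\'c} and Gelfand-Shilov spaces: a short proof}
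\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Toft's theorem which identifies the Bargmann
images of Pilipovi{\'c} spaces, Gelfand-Shilov spaces and their duals with
weighted spaces of analytic functions. All parameter values and all
topological assertions of the theorem are covered. The proof comes down to
estimating the norm of one monomial, one Hermite function or one Gaussian.
The characterizations of Gelfand-Shilov spaces on which the earlier proof
rests are not used, and are obtained as consequences.
\end{abstract}

\maketitle

%%%%%%%%%%%%%%%%%%%%%%%
\section{Introduction}\label{sec0}
%%%%%%%%%%%%%%%%%%%%%%%

The Bargmann transform $\Barg$ takes the Hermite function $h_\alpha$ to the
monomial $z^\alpha/\sqrt{\alpha!}$. Its images of $L^2(\rr d)$,
$\mascS(\rr d)$ and $\mascS'(\rr d)$ were determined in \cite{B1,B2}.
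In \cite{Toft}, Toft did the same for a large family of test function and
distribution spaces. For example, if $s,t\ge\frac12$, then the image of the
Gelfand-Shilov space $\maclS_t^s(\rr d)$ consists of the entire functions
$F$ with
$$
|F(z)|\lesssim e^{\frac12|z|^2-r(|x|^{1/t}+|\xi|^{1/s})},\qquad z=x+i\xi,
$$
for some $r>0$. Another space in the family, $\maclH_{\flat_1}'(\rr d)$, is
mapped onto the space of all entire functions.

The complete result consists of Theorems 3.1, 3.2, 4.2--4.4 and 5.2 in the
arXiv version of \cite{Toft} (its introduction being Section 0). We restate
it as Theorems \ref{Thm:Radial}, \ref{Thm:Pil} and \ref{Thm:GS} below, and
give a new proof.

The proof in \cite{Toft} draws on several theories. It uses weighted $L^2$
identities for power series, comparisons between weighted $L^p$ spaces of
entire functions, and mapping properties of the harmonic oscillator on
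modulation spaces. The orders $0<s<\frac12$ are treated by Fern{\'a}ndez,
Galbis and Toft in \cite{FGT}. For $s\ge\frac12$ the proof depends on three
characterizations of Gelfand-Shilov spaces: by Hermite expansions
\cite{Zh,Pil}, by the decay of $f$ and $\widehat f$ \cite{Eij,CCK}, and by
short-time Fourier transforms \cite{GZ} (see also \cite{CRT}).

We use none of these. Our starting point is that the norm of an expansion is
at most the sum of the norms of its terms, while each term is controlled by
the norm of the expansion. For the spaces at hand, the difference between
a sum and a supremum is absorbed by changing $r$. Hence only the
size of a single term has to be found. For monomials this is a maximum in
one real variable, and the Gelfand-Shilov orders $s\ge\frac12$ need just the
inequality $\log u\le u-1$. For the spaces $\maclS_t^s$ and $\Sigma_t^s$
the terms are Gaussians. We estimate these in the test function norms and in the
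dual norms, after which one argument handles functions and distributions
together.

\medspace

The closest earlier argument known to us is Proposition 4.3 in the paper
\cite{NTV} by Neyt, Toft and Vindas. There, Cauchy's inequalities and Young
conjugates are applied to weights of the form $e^{r\omega(|z|)}$, and for
lines (1)--(5) of Table \ref{Tab} our argument is in substance theirs. Their
proposition does not include the weights $e^{|z|^2/2\pm r|z|^{1/s}}$, nor
the non-radial ones. Comparing coefficients with norms of monomials is classical,
see e.g. \cite[Section 1]{BT}, and related one-dimensional results are due to
Janssen and van Eijndhoven \cite{JE}. The inequality \eqref{Eq:Poisson} is a
familiar bound for the Poisson distribution, and \eqref{Eq:Moments} is the
classical formula for Hermite polynomials as Gaussian moments. The inversion
integral in Section \ref{sec4} is Bargmann's \cite{B1}, and estimating a
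transform together with its adjoint is the usual method in time-frequency
analysis, cf. \cite{GZ,DV}. What we contribute is a route on which these
elementary tools suffice for the whole theorem.

In Section \ref{sec1} we define the spaces, and in Section \ref{sec2} we
compare norms of series with norms of their terms. Sections \ref{sec3} and
\ref{sec4} contain the three theorems. In Section \ref{sec5} we recover the
characterizations of Gelfand-Shilov spaces mentioned above.

%%%%%%%%%%%%%%%%%%%%%%%
\section{Preliminaries}\label{sec1}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we fix the notation, list the facts on Hermite functions
which are taken for granted, and prove two elementary estimates.

\subsection{Families of norms}

We write $A\lesssim B$ when $A\le cB$, where $c$ may depend on the dimension,
on the indices of the spaces and on the parameter $r$. The letter $C$ is
reserved for constants $C\ge1$ which are \emph{independent of $r$}. We also
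set $\eabs z=(1+|z|^2)^{1/2}$ and $\scal zw=\sum z_jw_j$.

Let $a_r$ and $b_r$, $r>0$, be functions on a common set, with values in
$[0,\infty]$ and monotone in $r$. We call the families \emph{equivalent},
and write $a_r\approx b_r$, if there is a $C$ such that for every $r$,
$$
b_{r_1}\lesssim a_r\lesssim b_{r_2}\qquad\text{for some}\quad
r_1,r_2\in[r/C,Cr].
$$

Our spaces are defined by requiring a monotone family of norms to be finite for
some $r$, or for every $r$. They carry the corresponding locally convex
inductive or projective limit topology. Neither the space nor its topology
changes if we pass to an equivalent family, or replace $r$ by $cr^a$ with
$c>0$ and $a\neq0$. If an equivalence is known only for small $r$, then it
still applies to that limit which is determined by small $r$.

Let $E$ be a test function space, defined by norms $\nm\cdo r$. We regard
$u\in E'$ as a conjugate linear functional $f\mapsto(u,f)$, so that
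$(\cdo,\cdo)$ extends the scalar product of $L^2$, and set
\begin{equation}\label{Eq:DualNorm}
\nm u{-r}=\sup\{\,|(u,f)|\,;\ f\in E,\ \nm fr\le1\,\}.
\end{equation}
If $E$ is the inductive (projective) limit, then $E'$ consists of all $u$
for which \eqref{Eq:DualNorm} is finite for every (for some) $r$. As in
\cite{Toft}, $E'$ is given the resulting projective (inductive) limit
topology.

\subsection{Gelfand-Shilov and Pilipovi{\'c} spaces}

The Gelfand-Shilov space $\maclS_t^s(\rr d)$ ($\Sigma_t^s(\rr d)$) consists of
the smooth $f$ for which
\begin{equation}\label{Eq:GSNorm}
\nm fr=\sup_{\alpha,\beta\in\nn d}\ \sup_{y\in\rr d}
\Big(\frac{r^{|\alpha|}}{\alpha!}\Big)^{s}
\Big(\frac{r^{|\beta|}}{\beta!}\Big)^{t}|y^\beta\partial^\alpha f(y)|
\end{equation}
is finite for some (for every) $r>0$. The customary norms have
$h^{-|\alpha+\beta|}$ in place of $r^{s|\alpha|+t|\beta|}$. They give the same
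limits, since \eqref{Eq:GSNorm} lies between the norms with $h=r^{-s}$ and
$h=r^{-t}$.

Let $H=|y|^2-\Delta$ and $s\ge0$. The Pilipovi{\'c} space
$\bsycalS_{\!s}(\rr d)$ ($\bsySig_s(\rr d)$) consists of the smooth $f$ for
which
\begin{equation}\label{Eq:PilNorm}
\nm f{h,s}=\sup_{N\ge0}h^{-N}N!^{-2s}\nm{H^Nf}{L^\infty}
\end{equation}
is finite for some (for every) $h>0$.

\subsection{Hermite series and the Bargmann transform}

The Hermite functions $h_\alpha$, $\alpha\in\nn d$, form an orthonormal basis
of $L^2(\rr d)$, and $Hh_\alpha=(2|\alpha|+d)h_\alpha$. We set
$c_\alpha(f)=(f,h_\alpha)$. The map $f\mapsto\{c_\alpha(f)\}$ is a topological
isomorphism from $\mascS(\rr d)$ onto the space of rapidly decreasing sequences
\cite[Theorem V.13]{RS}. In particular, a tempered distribution is determined
by its Hermite coefficients, and for some $K$,
\begin{equation}\label{Eq:HermiteBound}
\nm{h_\alpha}{L^1}+\nm{h_\alpha}{L^\infty}\lesssim\eabs\alpha^K .
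\end{equation}
With $e_\alpha(z)=z^\alpha/\sqrt{\alpha!}$, $z\in\cc d$, the generating
function of the Hermite functions is
\begin{equation}\label{Eq:Gen}
k_z(y)\equiv\pi^{-\frac d4}
e^{-\frac12(\scal{\overline z}{\overline z}+|y|^2)
+\sqrt2\scal{\overline z}y}
=\sum_\alpha\overline{e_\alpha(z)}\,h_\alpha(y).
\end{equation}
The Bargmann transform of a formal series $f=\sum c_\alpha h_\alpha$ is the
formal power series $\Barg f=\sum c_\alpha e_\alpha$. If $f\in L^2$, then
\eqref{Eq:Gen} gives the usual formula $\Barg f(z)=(f,k_z)$.

Let $s$ be a positive number, or one of the symbols $\flat_\sigma$ with
$0<\sigma<\infty$, and let
$$
\vartheta_{r,s}(\alpha)=e^{r|\alpha|^{\frac1{2s}}}\quad(s>0),\qquad
\vartheta_{r,\flat_\sigma}(\alpha)=r^{|\alpha|}\alpha!^{\frac1{2\sigma}} .
$$
The space $\maclH_s(\rr d)$ ($\maclH_{0,s}(\rr d)$) consists of the formal
Hermite series for which $\sup|c_\alpha|\vartheta_{r,s}(\alpha)$ is finite for
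some (for every) $r$. The space $\maclH_s'(\rr d)$ ($\maclH_{0,s}'(\rr d)$)
consists of those for which $\sup|c_\alpha|/\vartheta_{r,s}(\alpha)$ is finite
for every (for some) $r$. Furthermore, $\maclH_0(\rr d)$ is the space of finite
series, as the inductive limit of its finite-dimensional subspaces,
$\maclH_0'(\rr d)$ is the space of all series with the product topology, and
$\maclH_{0,0}=\maclH_{0,0}'=\{0\}$.

Finally, let $\omega$ be positive and continuous on $\Omega$, which is
$\cc d$ or an open ball centered at the origin, and let $\omega=\infty$ outside
$\Omega$. Then $A_\omega$ is the space of analytic functions $F$ on $\Omega$
for which $\nm F\omega=\sup_\Omega|F|/\omega$ is finite. We identify $F$ with
its Taylor series, and put $\nm F\omega=\infty$ for formal power series which do
not belong to $A_\omega$.

\subsection{Two elementary estimates}

\begin{lemma}\label{Lem:Elem}
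Let $\tau>0$.
\begin{enumerate}
\item As functions of $v\in\cc d$,
$$
\sup_{\alpha\in\nn d}\Big(\frac{r^{|\alpha|}}{\alpha!}\Big)^{\tau}|v^\alpha|
\approx e^{r|v|^{1/\tau}} .
$$

\item If $\tau>\frac12$, or if $\tau=\frac12$ and $r\le\frac18$, then
$$
e^{r|a|^{1/\tau}}\lesssim e^{2r|b|^{1/\tau}+\frac14|a-b|^2},
\qquad a,b\in\cc d .
$$
\end{enumerate}
\end{lemma}

\begin{proof}
The supremum in (1) equals $\prod_j(\sup_k\lambda_j^k/k!)^\tau$, where
$\lambda_j=r|v_j|^{1/\tau}$. Now use
$$
\tfrac12e^{\lambda/2}=\tfrac12\sum_k2^{-k}\frac{\lambda^k}{k!}
\le\sup_k\frac{\lambda^k}{k!}\le e^\lambda ,
$$
and the fact that $\sum|v_j|^{1/\tau}$ and $|v|^{1/\tau}$ are comparable.
For (2), we have $|a|^{1/\tau}\le2|b|^{1/\tau}+2|a-b|^{1/\tau}$ because
$1/\tau\le2$, and $2r\lambda^{1/\tau}-\lambda^2/4$ is bounded from above for
$\lambda\ge0$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Norms of Hermite and power series expansions}\label{sec2}
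%%%%%%%%%%%%%%%%%%%%%%%

In this section we reduce the identification of a space of series to the
computation of one weight on $\nn d$.

\begin{lemma}\label{Lem:Sandwich}
Let $\theta_r(\alpha)$ be $e^{\pm r|\alpha|^p}$ or
$r^{\pm|\alpha|}\alpha!^\gamma$, where $p>0$ and $\gamma\in\mathbf R$, and let
$m_r\approx\theta_r$. Suppose that for some $K$ and all sequences
$c=\{c_\alpha\}$,
\begin{equation}\label{Eq:Sandwich}
\sup_\alpha\,\eabs\alpha^{-K}|c_\alpha|m_r(\alpha)\lesssim\nm cr
\lesssim\sum_\alpha\eabs\alpha^{K}|c_\alpha|m_r(\alpha).
\end{equation}
Then $\nm cr\approx\sup_\alpha|c_\alpha|\theta_r(\alpha)$. If the hypotheses
hold for small $r$, then so does the conclusion.
\end{lemma}

\begin{proof}
The smaller of $\theta_r$ and $\theta_{2r}$ divided by the larger is
$e^{-r|\alpha|^p}$ or $2^{-|\alpha|}$. This is summable against every power of
$\eabs\alpha$. Hence both sides of \eqref{Eq:Sandwich} are equivalent to
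$\sup|c_\alpha|\theta_r(\alpha)$.
\end{proof}

Since the same quotient tends to zero, the partial sums of a series in
$\maclH_s$, $\maclH_{0,s}$, $\maclH_s'$ or $\maclH_{0,s}'$ converge to it in
that space. Thus $\maclH_0$ is dense in these spaces when $s\neq0$.

\begin{lemma}\label{Lem:Monomial}
Let $\omega(z)=\omega(|z|)$ be radial, and let
\begin{equation}\label{Eq:mDef}
m(\alpha)=\sup_{\rho\ge0}\Big(\frac{e\rho^2}n\Big)^{\frac n2}
\frac1{\omega(\rho)},\qquad n=|\alpha|,
\end{equation}
where the first factor is $1$ when $n=0$. If $F=\sum c_\alpha e_\alpha$, then
$$
\sup_\alpha\,\eabs\alpha^{-d}|c_\alpha|m(\alpha)\lesssim\nm F\omega
\le\sum_\alpha|c_\alpha|m(\alpha),
$$
with the convention $0\cdot\infty=0$.
\end{lemma}

\begin{proof}
Cauchy's inequality on the torus through $z$ gives
$|c_\alpha e_\alpha(z)|\le\nm F\omega\,\omega(z)$. Together with the triangle
inequality this shows that
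$$
\sup_\alpha|c_\alpha|\nm{e_\alpha}\omega\le\nm F\omega
\le\sum_\alpha|c_\alpha|\nm{e_\alpha}\omega .
$$
By the inequality of arithmetic and geometric means, the maximum of
$|z^\alpha|^2$ on $|z|=\rho$ is $\alpha^\alpha(\rho^2/n)^n$. Hence
$\nm{e_\alpha}\omega=(\alpha^\alpha e^{-n}/\alpha!)^{1/2}m(\alpha)$, and it
remains to apply $k^ke^{-k}\le k!\le e(k+1)k^ke^{-k}$ to each $k=\alpha_j$.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Characterizations of $\maclH_s(\rr d)$, $\maclH_{0,s}(\rr d)$ and
their duals}\label{sec3}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we first find the Bargmann images of the spaces of Hermite
series, and then identify these spaces with the Pilipovi{\'c} spaces.

\begin{thm}\label{Thm:Radial}
Let $\omega_r$ be given by one of the lines in Table \ref{Tab}. Then $\Barg$
is a homeomorphism from the space listed under ``some $r$'' onto
$\bigcup_{r>0}A_{\omega_r}$, and from the space listed under ``every $r$'' onto
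$\bigcap_{r>0}A_{\omega_r}$. In each case it is the only continuous extension
of its restriction to $\maclH_0(\rr d)$.
\end{thm}

\begin{table}[ht]
\footnotesize
\renewcommand{\arraystretch}{1.8}
\begin{tabular}{c|c||c|c|c}
 & range & $\omega_r(z)$ & some $r$ & every $r$\\ \hline
(1) & & $\eabs z^r$ & $\maclH_0$ & --- \\
(2) & $0<s<\frac12$ & $\exp\big(r(\log\eabs z)^{\frac1{1-2s}}\big)$
    & $\maclH_s$ & $\maclH_{0,s}$\\
(3) & $\sigma>0$ & $\exp\big(r|z|^{\frac{2\sigma}{\sigma+1}}\big)$
    & $\maclH_{\flat_\sigma}$ & $\maclH_{0,\flat_\sigma}$\\
(4) & & $\exp(r|z|^2)$ & $\maclH_{0,1/2}'$ & $\maclH_{0,1/2}$\\
(5) & $\sigma>1$ & $\exp\big(r|z|^{\frac{2\sigma}{\sigma-1}}\big)$
    & $\maclH_{0,\flat_\sigma}'$ & $\maclH_{\flat_\sigma}'$\\
(6) & & $1$ if $|z|<1/r$, otherwise $\infty$
    & $\maclH_{0,\flat_1}'$ & $\maclH_{\flat_1}'$\\
(7) & $s\ge\frac12$ & $\exp\big(\frac12|z|^2-r|z|^{\frac1s}\big)$
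    & $\maclH_s$ & $\maclH_{0,s}$ $(s>\frac12)$\\
(8) & $s\ge\frac12$ & $\exp\big(\frac12|z|^2+r|z|^{\frac1s}\big)$
    & $\maclH_{0,s}'$ $(s>\frac12)$ & $\maclH_s'$
\end{tabular}
\medskip
\caption{Spaces of Hermite series and the growth of their Bargmann
transforms.}\label{Tab}
\end{table}

In line (6), the intersection is the space of all entire functions and the
union is the space of analytic germs at the origin, both with their usual
topologies. Line (4) is the case $\sigma=\infty$ in \cite{Toft}. The spaces
denoted there by $\boldsymbol{\mathcal A}_s$, $\boldsymbol{\mathcal A}_{0,s}$
and so on are by definition the formal Bargmann images of $\maclH_s$,
$\maclH_{0,s}$ and so on.

\begin{proof}
Uniqueness follows from the density of $\maclH_0$. Let $n=|\alpha|$, and let
$m_r$ be given by \eqref{Eq:mDef} with $\omega=\omega_r$. In line (1),
$m_r(\alpha)$ is finite exactly when $n\le r$. Hence $A_{\omega_r}$ consists of
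the polynomials of degree at most $r$, by Lemma \ref{Lem:Monomial}, and the
assertion follows. In the other lines it suffices, by Lemmas
\ref{Lem:Sandwich} and \ref{Lem:Monomial}, to show that $m_r$ is equivalent to
the weight which defines the spaces in that line.

\smallskip

\emph{Line \emph{(2)}.} The exponents $p=\frac1{2s}$ and $q=\frac1{1-2s}$ are
conjugate. Since $0\le\log\eabs z-\log^+|z|\le1$, we may, after changing the
parameter, take $\omega_r(\rho)=\exp(r^{1-q}(\log^+\rho)^q/q)$. The maximum of
$nu-r^{1-q}u^q/q$ for $u\ge0$ is attained at $u=rn^{p-1}$, and equals
$rn^p/p$. As $p>1$, we get
$$
m_r(\alpha)=(e/n)^{\frac n2}e^{rn^p/p}\approx e^{rn^p}
=\vartheta_{r,s}(\alpha).
$$

\emph{Lines \emph{(3)--(6)}.} In (3)--(5) we may take
$\omega_r(\rho)=e^{(r\rho)^\kappa}$, where $\kappa$ is the exponent in the
table. The maximum of $\rho^n/\omega_r(\rho)$ is
$r^{-n}(n/e\kappa)^{n/\kappa}$. In (6) the supremum is $r^{-n}$, and we put
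$\kappa=\infty$. Since $\alpha!\le n^n\le(de)^n\alpha!$, in all four lines
$$
m_r(\alpha)\approx r^{-n}\alpha!^{\frac1\kappa-\frac12} .
$$
The right-hand side is $\vartheta_{1/r,\flat_\sigma}$ in (3),
$1/\vartheta_{r,\flat_\sigma}$ in (5) and $1/\vartheta_{r,\flat_1}$ in (6).
In (4) it is $r^{-n}$, and the condition $|c_\alpha|\lesssim r^n$ for every
(for some) $r>0$ defines $\maclH_{0,1/2}$ ($\maclH_{0,1/2}'$).

\smallskip

\emph{Lines \emph{(7)} and \emph{(8)}.} Here
$$
m_r(\alpha)=\sup_{\rho\ge0}g(\rho)e^{\pm r\rho^{1/s}},\qquad
g(\rho)=(e\rho^2/n)^{\frac n2}e^{-\frac12\rho^2},
$$
with the plus sign in (7) and the minus sign in (8). We have
\begin{equation}\label{Eq:Poisson}
g(\sqrt n)=1\qquad\text{and}\qquad g(\rho)\le e^{-\frac12(\rho-\sqrt n)^2}.
\end{equation}
The inequality is trivial for $n=0$, and otherwise it is $\log u\le u-1$ with
$u=\rho/\sqrt n$. The first relation gives
$m_r\ge\vartheta_{r,s}^{\pm1}$. The second one, and Lemma \ref{Lem:Elem} (2)
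with $(a,b)=(\rho,\sqrt n)$ or $(a,b)=(\sqrt n,\rho)$, give
$$
m_r\lesssim\vartheta_{2r,s}\quad\text{in (7)},\qquad
m_r\lesssim1/\vartheta_{r/2,s}\quad\text{in (8)}.
$$
Thus $m_r\approx\vartheta_{r,s}^{\pm1}$. When $s=\frac12$ this is obtained for
small $r$ only. That is enough, because $\maclH_{1/2}$, $\maclH_{1/2}'$ and
their asserted images are determined by small $r$.
\end{proof}

\begin{thm}\label{Thm:Pil}
Let $s\ge0$. Then, as topological vector spaces,
$$
\bsycalS_{\!s}=\maclH_s,\qquad\bsySig_s=\maclH_{0,s},\qquad
\bsycalS_{\!s}'=\maclH_s',\qquad\bsySig_s'=\maclH_{0,s}' .
$$
\end{thm}

\begin{proof}
Let $\lambda_\alpha=2|\alpha|+d$ and
$m(\alpha)=\sup_Nh^{-N}N!^{-2s}\lambda_\alpha^N$. If $\nm f{h,s}$ is finite,
then $f$ is tempered and
$\lambda_\alpha^Nc_\alpha(f)=(H^Nf,h_\alpha)$. Together with
\eqref{Eq:HermiteBound}, this gives the first inequality in
\begin{equation}\label{Eq:PilSandwich}
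\sup_\alpha\,\eabs\alpha^{-K}|c_\alpha|m(\alpha)\lesssim\nm f{h,s}
\lesssim\sum_\alpha\eabs\alpha^K|c_\alpha|m(\alpha).
\end{equation}
If instead the sum on the right is finite, then $f=\sum c_\alpha h_\alpha$
converges in $\mascS$, and the second inequality follows by applying $H^N$
termwise.

For $s=0$, $m(\alpha)$ is $1$ when $\lambda_\alpha\le h$ and $\infty$
otherwise. So $\nm f{h,0}$ is finite exactly on the span of the $h_\alpha$ with
$\lambda_\alpha\le h$, and all four identities follow.

For $s>0$, put $h=r^{-2s}$. Lemma \ref{Lem:Elem} (1) in dimension one gives
$m(\alpha)\approx\exp(r\lambda_\alpha^{1/(2s)})\approx\vartheta_{r,s}(\alpha)$.
The first two identities now follow from \eqref{Eq:PilSandwich} and Lemma
\ref{Lem:Sandwich}. Since Hermite series converge in $\maclH_s$ and
$\maclH_{0,s}$, a continuous functional on either space has the form
$(u,f)=\sum c_\alpha(u)\overline{c_\alpha(f)}$. Its norm with respect to
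$\sup|c_\alpha(f)|\vartheta_{r,s}(\alpha)$ is
$\sum|c_\alpha(u)|/\vartheta_{r,s}(\alpha)$. Conversely, a sequence for which
this sum is finite for every (for some) $r$ defines a continuous functional on
$\maclH_s$ ($\maclH_{0,s}$). The last two identities follow by another
application of Lemma \ref{Lem:Sandwich}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Bargmann images of Gelfand-Shilov spaces and their duals}\label{sec4}
%%%%%%%%%%%%%%%%%%%%%%%

In this section $s$ and $t$ may differ, so the weights are no longer radial. We
therefore expand in the Gaussians $k_z$ of \eqref{Eq:Gen} instead of in Hermite
functions. For real $r$, let
$$
\omega_r(z)=e^{\frac12|z|^2+rM(z)},\qquad
M(z)=|x|^{\frac1t}+|\xi|^{\frac1s},\qquad z=x+i\xi .
$$

\begin{thm}\label{Thm:GS}
The Bargmann transform on $\maclH_0(\rr d)$ extends in a unique way to
homeomorphisms
\begin{alignat*}{3}
\maclS_t^s(\rr d)&\to\bigcup_{r>0}A_{\omega_{-r}},&\qquad
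(\maclS_t^s)'(\rr d)&\to\bigcap_{r>0}A_{\omega_r},&\qquad
&s,t\ge\tfrac12,
\\
\Sigma_t^s(\rr d)&\to\bigcap_{r>0}A_{\omega_{-r}},&\qquad
(\Sigma_t^s)'(\rr d)&\to\bigcup_{r>0}A_{\omega_r},&\qquad
&s,t>\tfrac12 .
\end{alignat*}
\end{thm}

Let $E$ be one of the two test function spaces, and let $\nm\cdo r$ and
$\nm\cdo{-r}$ be given by \eqref{Eq:GSNorm} and \eqref{Eq:DualNorm}. In the rest
of the section, $r>0$ is arbitrary if $E=\Sigma_t^s$, and sufficiently small if
$E=\maclS_t^s$. Then Lemma \ref{Lem:Elem} (2) is available for $\tau=s$ and
$\tau=t$. The proof of the theorem rests on the following pair of estimates.

\begin{lemma}\label{Lem:Gauss}
There is a constant $C$ such that
$$
\nm{k_z}r\lesssim\omega_{Cr}(z)\qquad\text{and}\qquad
\nm{k_z}{-r}\lesssim\omega_{-r/C}(z),\qquad z\in\cc d .
$$
\end{lemma}

\begin{proof}
By \eqref{Eq:Gen}, $k_z$ is a translated and modulated Gaussian, and
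\begin{equation}\label{Eq:kAbs}
\begin{aligned}
|k_z(y)|&=\pi^{-\frac d4}e^{\frac12|z|^2-\frac12|y-\sqrt2x|^2},
\\
|\widehat{k_z}(\eta)|&=\pi^{-\frac d4}e^{\frac12|z|^2-\frac12|\eta+\sqrt2\xi|^2},
\end{aligned}
\end{equation}
where $\widehat f(\eta)=(2\pi)^{-d/2}\int f(y)e^{-i\scal y\eta}\,dy$.

Let $\nu$ be the standard Gaussian probability measure on $\rr d$, and let
$v=\sqrt2\,\overline z-y+i\eta$. For $w\in\rr d$ we have
$$
k_z(y+w)=k_z(y)e^{\scal w{\sqrt2\,\overline z-y}-\frac12|w|^2}
=k_z(y)\int e^{\scal wv}\,d\nu(\eta).
$$
Differentiation at $w=0$ gives
\begin{equation}\label{Eq:Moments}
\partial^\alpha k_z(y)=k_z(y)\int v^\alpha\,d\nu(\eta).
\end{equation}
Hence, by Lemma \ref{Lem:Elem} (1), for some $C_1$ independent of $r$,
$$
\nm{k_z}r\lesssim\sup_y|k_z(y)|
\int e^{C_1r|y|^{1/t}}e^{C_1r|v|^{1/s}}\,d\nu(\eta).
$$
Apply Lemma \ref{Lem:Elem} (2) with $(a,b)=(y,\sqrt2x)$ and with
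$(a,b)=(v,-i\sqrt2\xi)$. Since $|v+i\sqrt2\xi|^2=|y-\sqrt2x|^2+|\eta|^2$, the
integrand is bounded by a constant times
$$
e^{4C_1rM(z)}\,e^{\frac12|y-\sqrt2x|^2}\,e^{\frac14|\eta|^2}.
$$
The second factor is cancelled by \eqref{Eq:kAbs}, and the third is
$\nu$-integrable. This proves the first estimate.

Next let $\nm fr\le1$. Taking $\alpha=0$, and then $|\beta|\le d+1$, in
\eqref{Eq:GSNorm}, we get
$$
|y^\beta f(y)|\le\Big(\frac{\beta!}{r^{|\beta|}}\Big)^t,\qquad
|\eta^\alpha\widehat f(\eta)|\le\nm{\partial^\alpha f}{L^1}
\lesssim\Big(\frac{\alpha!}{r^{|\alpha|}}\Big)^s .
$$
By Lemma \ref{Lem:Elem} (1), with $r'=r/C_2$ and $C_2$ independent of $r$,
\begin{equation}\label{Eq:Decay}
|f(y)|\lesssim e^{-2r'|y|^{1/t}}\qquad\text{and}\qquad
|\widehat f(\eta)|\lesssim e^{-2r'|\eta|^{1/s}} .
\end{equation}
Lemma \ref{Lem:Elem} (2) with $(a,b)=(\sqrt2x,y)$ now gives
$|f(y)|\lesssim e^{-r'|x|^{1/t}+\frac14|y-\sqrt2x|^2}$. Integrate this against
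$|k_z|$, and treat $(k_z,f)=(\widehat{k_z},\widehat f)$ in the same way. By
\eqref{Eq:kAbs} we obtain
$$
|(k_z,f)|\lesssim e^{\frac12|z|^2-r'|x|^{1/t}}\qquad\text{and}\qquad
|(k_z,f)|\lesssim e^{\frac12|z|^2-r'|\xi|^{1/s}} .
$$
The geometric mean of the two bounds is $\omega_{-r'/2}(z)$, which proves the
second estimate.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm:GS}]
We treat $E$ and $E'$ together. Upper signs refer to $E$ and lower signs to
$E'$.

\smallskip

\emph{The transform.} Cauchy's formula, applied to \eqref{Eq:Gen} on the torus
$|z_1|=\dots=|z_d|=R$, gives
$$
R^{|\alpha|}\alpha!^{-\frac12}\nm{h_\alpha}r
\le\sup_{|z|=R\sqrt d}\nm{k_z}r<\infty ,\qquad R>0 .
$$
Hence $\maclH_0\subseteq E$, and the series \eqref{Eq:Gen} converges in
$\nm\cdo r$, locally uniformly in $z$. It converges in $\nm\cdo{-r}$ as well,
because $|(g,f)|\le\nm g{L^\infty}\nm f{L^1}$ implies
$\nm g{-r}\lesssim\nm gr$. So if $f$ belongs to $E$ or $E'$, then
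$\Barg f=\sum c_\alpha(f)e_\alpha$ is the entire function $z\mapsto(f,k_z)$, and
$$
|\Barg f(z)|\le\nm f{\pm r}\nm{k_z}{\mp r}.
$$
By Lemma \ref{Lem:Gauss}, $\Barg$ maps $E$ and $E'$ continuously into the spaces
stated in the theorem.

\smallskip

\emph{A right inverse.} Let $F=\sum c_\alpha e_\alpha$ belong to one of these
spaces, let $d\mu=\pi^{-d}e^{-|z|^2}\,dx\,d\xi$, and set
$$
WF=\int_{\cc d}F(z)k_z\,d\mu(z).
$$
For $E$ the integral is taken pointwise, and for $E'$ it means
$(WF,f)=\int F(z)(k_z,f)\,d\mu(z)$. The product $\omega_a\omega_b$ is
$\mu$-integrable whenever $a+b<0$. Hence Lemma \ref{Lem:Gauss} gives
\begin{equation}\label{Eq:W}
\nm{WF}{\pm r}\le\int|F(z)|\,\nm{k_z}{\pm r}\,d\mu(z)\lesssim
\begin{cases}
\nm F{\omega_{-2Cr}}&\text{for }E,\\
\nm F{\omega_{r/(2C)}}&\text{for }E'.
\end{cases}
\end{equation}
(For $E$, the finiteness of the integral justifies differentiation under the
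integral sign.) Thus $W$ is continuous into $E$ and $E'$, respectively.

Let $W_RF$ be the same integral over $|z|\le R$. By \eqref{Eq:W} and dominated
convergence, $W_RF\to WF$ in $E$, respectively $E'$, as $R\to\infty$. On the
ball we may insert \eqref{Eq:Gen} and the Taylor series of $F$, and integrate
termwise. The monomials are orthogonal there with respect to $\mu$, so
$$
W_RF=\sum_\alpha c_\alpha
\Big(\int_{|z|\le R}|e_\alpha|^2\,d\mu\Big)h_\alpha ,
$$
with convergence in $\nm\cdo{\pm r}$. Each of the last integrals tends to $1$
as $R\to\infty$. Consequently $c_\alpha(WF)=c_\alpha$, that is, $\Barg WF=F$.
Moreover, $WF$ lies in the closure of $\maclH_0$.

\smallskip

\emph{Injectivity and uniqueness.} On $E\subseteq L^2$ the map $\Barg$ is
injective, since the Hermite functions are complete. Hence $W=\Barg^{-1}$ for
$E$, and $\maclH_0$ is dense in $E$. This density means that $\Barg$ is
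injective on $E'$ too. Hence $W=\Barg^{-1}$ for $E'$, and $\maclH_0$ is dense
in $E'$. The extensions are therefore homeomorphisms, and they are unique.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%
\section{Some consequences}\label{sec5}
%%%%%%%%%%%%%%%%%%%%%%%

In this section we note that the characterizations of Gelfand-Shilov spaces
which enter the proof in \cite{Toft} now follow, for $s,t\ge\frac12$. The first
part of the corollary is due to Zhang and Pilipovi{\'c} \cite{Zh,Pil}, and the
second to van Eijndhoven and to Chung, Chung and Kim \cite{Eij,CCK}.

\begin{cor}
Let $s,t\ge\frac12$ ($s,t>\frac12$).
\begin{enumerate}
\item $\maclS_s^s=\maclH_s=\bsycalS_{\!s}$
($\Sigma_s^s=\maclH_{0,s}=\bsySig_s$), and likewise for the duals.

\item A function $f\in L^2(\rr d)$ belongs to $\maclS_t^s$ ($\Sigma_t^s$), if
and only if \eqref{Eq:Decay} holds for some (for every) $r'>0$.
\end{enumerate}
\end{cor}

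\begin{proof}
If $s=t$, then $M(z)$ is comparable to $|z|^{1/s}$. Hence Theorem \ref{Thm:GS}
and lines (7) and (8) in Theorem \ref{Thm:Radial} describe the same images.
Together with Theorem \ref{Thm:Pil} this gives (1).

The proof of Lemma \ref{Lem:Gauss} shows that \eqref{Eq:Decay} is necessary,
and that it implies $|\Barg f|\lesssim\omega_{-r'/2}$ (with $r'$ small in the
case of $\maclS_t^s$). By Theorem \ref{Thm:GS}, $f$ then has the same Hermite
coefficients as an element of $\maclS_t^s$ ($\Sigma_t^s$). This gives (2).
\end{proof}

\begin{rem}
Let $V_\phi f(x,\xi)=(2\pi)^{-d/2}(f,\phi(\cdo-x)e^{i\scal\cdo\xi})$ be the
short-time Fourier transform with window $\phi=h_0$. By \eqref{Eq:Gen},
$$
|V_\phi f(\sqrt2x,-\sqrt2\xi)|=(2\pi)^{-\frac d2}e^{-\frac12|z|^2}|\Barg f(z)| .
$$
Hence Theorem \ref{Thm:GS} contains the characterization of Gelfand-Shilov
functions and distributions by short-time Fourier transforms, for this window
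(cf. \cite{GZ,Toft}).
\end{rem}

\end{document}
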